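\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tens}{\hat{\otimes}_\ee}
\newcommand{\cco}{\overline{\mathrm{co}}\,}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Indices of $C(K,X)$ and $L_p(X)$]{The $w^*$-dentability index of $C(K,X)$ and the Szlenk index of $L_p(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $Dz(X)=Sz(L_p(X))$ for every Banach space $X$ and every $1<p<\infty$, and likewise for operators. If $X\neq\{0\}$, $K$ is compact, Hausdorff, and $\Gamma(K)$ is the least power of $\omega$ not below the Cantor-Bendixson index of $K$, we show that
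$Dz(C(K,X))=Sz(L_p(C(K,X)))=\max\{\omega\Gamma(K),Dz(X)\}$.
Both results come from a local formula for the $w^*$-dentability index of a $w^*$-closed, convex hull. We also decide exactly when the indices of $X$ and $Y$ determine $Dz(X\tens Y)$.
\end{abstract}

\maketitle

\section{Definitions}

The Szlenk index and the $w^*$-dentability index measure how quickly a dual ball is exhausted by removing pieces of small diameter. The pieces are $w^*$-open sets in the first case and slices in the second. Causey \cite{CauseyCK} computed both indices for $C(K)$, and found that the $w^*$-dentability index of $C(K)$ is the Szlenk index of $L_p(C(K))$. We show that this identity holds for every Banach space, and we extend the computation to vector-valued functions.

Scalars may be real or complex. Let $L\subset X^*$ be $w^*$-compact and let $\ee>0$. A point $y\in L$ belongs to $s_\ee(L)$ if every $w^*$-neighborhood of $y$ meets $L$ in a set of diameter greater than $\ee$. The set $d_\ee(L)$ is defined in the same way, using only the neighborhoods which are half-spaces $\{z:\re\langle z,x\rangle>a\}$, $x\in X$. It is convex when $L$ is. All derivations are iterated transfinitely, with intersections at limit ordinals. We write $Sz_\ee(L)$ for the least $\alpha$ with $s_\ee^\alpha(L)=\varnothing$, or $\infty$ if there is none, and $Sz(L)=\sup_\ee Sz_\ee(L)$. The derivation $d_\ee$ gives $Dz_\ee(L)$ and $Dz(L)$. The indices of a space $X$ are those of $B_{X^*}$, and the indices of an operator $A:X\to Y$ are those of $A^*B_{Y^*}$.

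For an ordinal $\alpha$, let $\Gamma(\alpha)$ be the least ordinal of the form $\omega^\xi$ with $\alpha\leqslant\omega^\xi$. We put $\Gamma(\infty)=\omega\infty=\infty$. For a non-empty, compact, Hausdorff space $K$, let $K^\alpha$ be the $\alpha$th Cantor-Bendixson derivative, let $CB(K)$ be the least $\alpha$ with $K^\alpha=\varnothing$ (or $\infty$), and let $\Gamma(K)=\Gamma(CB(K))$. Throughout, $1<p<\infty$, $1/p+1/q=1$, and $L_p(X)$ is the Bochner space over $[0,1]$. An operator $A:X\to Y$ acts pointwise as an operator $A_p:L_p(X)\to L_p(Y)$.

\begin{theorem}\label{main}
For every non-empty, compact, Hausdorff $K$ and every Banach space $X\neq\{0\}$,
$$Dz(C(K,X))=Sz(L_p(C(K,X)))=\max\{\omega\Gamma(K),Dz(X)\}.$$
In particular, $Dz(X)=Sz(L_p(X))$ for every Banach space $X$.
\end{theorem}

The proof replaces slices by a local notion. An $\ee$-\emph{tree of height} $n$ is a family $(y_s)_{s\in\{0,1\}^{\leqslant n}}$ such that $y_s=\frac12(y_{s0}+y_{s1})$ and $\|y_{s0}-y_{s1}\|>\ee$ whenever $|s|<n$. Its \emph{root} is $y_\varnothing$. Call a subset $E$ of a Banach space $\ee$-\emph{thin} if, for some $n$, the convex hull $\co E$ contains no $\ee$-tree of height $n$. Let $t_\ee(L)$ be the set of $y\in L$ having no $w^*$-neighborhood $V$ for which $L\cap V$ is $\ee$-thin. This derivation defines an index $Tz$, in the same way that $s_\ee$ defines $Sz$. Sets of diameter at most $\ee$ are $\ee$-thin, so $Tz(L)\leqslant Sz(L)$. We write $\cco L$ for the $w^*$-closed, convex hull.

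\begin{theorem}\label{local}
\begin{enumerate}[(i)]
\item If $L\subset X^*$ is $w^*$-compact and has at least two points, then $Dz(\cco L)=\omega\Gamma(Tz(L))$.
\item For every operator $A\neq 0$, $\ Dz(A)=Sz(A_p)=Dz(A_p)=\omega Tz(A)$.
\end{enumerate}
\end{theorem}

Since $C(K,X)=C(K)\tens X$, it is natural to ask for the index of an arbitrary injective tensor product.

\begin{theorem}\label{tensor}
Let $X,Y$ be non-zero Banach spaces.
\begin{enumerate}[(i)]
\item $\max\{Dz(X),Dz(Y)\}\leqslant Dz(X\tens Y)\leqslant\max\{\omega Sz(X),Dz(Y)\}$.
\item $Dz(X\tens Y)=\max\{Dz(X),Dz(Y)\}$, except possibly when
$$Sz(X)=Dz(X)=Sz(Y)=Dz(Y)=\omega^n\quad\text{for some }1\leqslant n<\omega.$$
\item In the exceptional case, $Dz(X\tens Y)\in\{\omega^n,\omega^{n+1}\}$. If $n=1$, the value is always $\omega^2$. For each $n\geqslant2$, both values occur.
\end{enumerate}
\end{theorem}

For $X$ the scalar field, Theorem \ref{main} is the formula $Dz(C(K))=Sz(L_p(C(K)))=\omega\Gamma(K)$ of \cite{CauseyCK}, which followed the computations for ordinal intervals in \cite{HLP,Brooker}. The companion formulas $Sz(C(K,X))=\max\{\Gamma(K),Sz(X)\}$ and $Sz(X\tens Y)=\max\{Sz(X),Sz(Y)\}$ are in \cite{CauseyTensor}, and $C^*$-algebras are treated in \cite{ChengYu}. For general spaces, the closest earlier results are the inequalities
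$$Sz(X)\leqslant Dz(X)\leqslant Sz(L_p(X))\leqslant\omega Sz(X).$$
The second is due to Lancien \cite{Lancien}. The third is due to H\'ajek and Schlumprecht \cite{HS} for countable indices, and to Causey \cite{CauseyLp} for arbitrary spaces and operators. Together with the superreflexive case, they give $Dz(X)=Sz(L_p(X))$ unless $Sz(X)=Dz(X)=\omega^n$ with $2\leqslant n<\omega$. That case occurs for every such $n$ \cite{HS}. There the earlier results leave two candidates for $Sz(L_p(X))$, and two for $Dz(C(K,X))$ when $K$ is infinite and $\Gamma(K)<\omega^n$. Theorem \ref{main} decides between them. Our proof does not use the third inequality, which it recovers because $Tz\leqslant Sz$.

Several ingredients have earlier sources. Derivations in which the diameter is replaced by another measure of size were studied by Raja \cite{Raja} and by Lancien, Proch\'azka, and Raja \cite{LPR}. In \cite{LPR} one also finds the device of approximating a shallow slice of a convex hull by the hull of a slice of the generating set. Finite trees go back to James \cite{James}; see \cite{LancienRaja} for their relation to dentability. The use of Rademacher functions in Lemma \ref{lower}$(ii)$ is Lancien's \cite{Lancien}.

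\section{Preliminaries}

We write $B$ for the closed unit ball of whichever dual space is under discussion. All of our derivations are monotone with respect to inclusion and produce $w^*$-compact sets. In particular, a derived set of limit order is empty only if an earlier one is.

\begin{proposition}\label{facts}
\begin{enumerate}[(i)]
\item If $X$ embeds isomorphically in $Y$, then $Dz(X)\leqslant Dz(Y)$.
\item $Sz(X)=1$ exactly when $\dim X<\infty$. Also, $Dz(X)\leqslant\omega$ exactly when $X$ is superreflexive, and in that case $Sz(X)\leqslant\omega$.
\item Bounded subsets of a superreflexive space are $\ee$-thin for every $\ee>0$.
\item If $C\subset X^*$ is non-empty, convex, and $w^*$-compact, then each of $Sz(C)$, $Dz(C)$, $Tz(C)$ is $\infty$ or a power of $\omega$. If $C$ has at least two points, then $Dz(C)\geqslant\omega$.
\end{enumerate}
\end{proposition}

For $(i)$ and $(ii)$ see \cite{Lancien}, and for $(iii)$ see \cite{James}. The usual argument for $(iv)$ applies to all three indices.

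\begin{proof}[Proof of $(iv)$]
Let $e$ be one of $s,d,t$. It commutes with translations, and $e_{\ee/2}(L/2)=e_\ee(L)/2$. Suppose $y\in e_\ee^\alpha(C)$. For $z\in C$ we have $(z+C)/2\subset C$, so $(z+y)/2\in e^\alpha_{\ee/2}(C)$. Thus $(y+C)/2\subset e^\alpha_{\ee/2}(C)$, and so $e_{\ee/2}^{\alpha2}(C)\neq\varnothing$. The ordinals below the index are therefore closed under addition, which proves the first claim. The midpoint of two distinct points of $C$ lies in $d_\ee(C)$ for small $\ee$, which gives the second.
\end{proof}

We need a form of the Szlenk derivation which loses no multiplicative constant under perturbation. Let $\sigma_\ee(L)$ be the $w^*$-closure of the set of those $y\in L$ such that every $w^*$-neighborhood of $y$ contains some $z\in L$ with $\|z-y\|>\ee$. Clearly $s_{2\ee}(L)\subset\sigma_\ee(L)\subset s_\ee(L)$, so
\begin{equation}\label{compare}
s_{2\ee}^\alpha(L)\subset\sigma^\alpha_\ee(L)\subset s^\alpha_\ee(L)\quad\text{for every ordinal }\alpha.
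\end{equation}

\begin{lemma}\label{perturb}
Let $L,L'$ be $w^*$-compact sets and let $\alpha$ be an ordinal.
\begin{enumerate}[(i)]
\item If $V$ is $w^*$-open and $L\cap V\subset L'$, then $\sigma_\ee^\alpha(L)\cap V\subset\sigma_\ee^\alpha(L')$.
\item If $U$ is an adjoint operator with $\|U\|\leqslant1$, $r\geqslant 0$, and $L\subset UL'+rB$, then $\sigma^\alpha_{\ee+2r}(L)\subset U\sigma_\ee^\alpha(L')+rB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements pass to limit ordinals, the second by compactness, so it suffices to treat $\alpha=1$. Then $(i)$ is immediate from the definition. For $(ii)$, let $(y_\lambda)\subset L$ converge $w^*$ to $y$ with $\|y_\lambda-y\|>\ee+2r$. Write $y_\lambda=Uz_\lambda+rb_\lambda$ with $z_\lambda\in L'$ and $b_\lambda\in B$. Along a subnet, $z_\lambda\to z$ and $b_\lambda\to b$ in the $w^*$-topology. Then $y=Uz+rb$ and $\|z_\lambda-z\|>\ee$, so $y\in U\sigma_\ee(L')+rB$. This last set is $w^*$-closed.
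\end{proof}

\begin{lemma}\label{thin}
\begin{enumerate}[(i)]
\item If $E$ is $\ee$-thin, $U$ is an operator with $\|U\|\leqslant c$ for some $c>0$, and $F\subset UE+rB$, then $F$ is $(c\ee+2r)$-thin.
\item If $\|\sum a_my_m\|\geqslant\sum|a_m|$ for all finitely supported real sequences $(a_m)$, then $\{y_m:m\in\nn\}$ is not $1$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $(y_s)$ be a $(c\ee+2r)$-tree of height $n$ in $\co F$. For $|s|=n$ choose $z_s\in\co E$ with $\|y_s-Uz_s\|\leqslant r$, and define the other $z_s$ by averaging. The same inequality then holds for all $s$, so $(z_s)$ is an $\ee$-tree in $\co E$.

$(ii)$ Take $2^n$ distinct terms as the last level of a tree, and average.
\end{proof}

Let $M$ be a non-empty, compact, Hausdorff space and let $\pi:M\to B_{X^*}$ be $w^*$-continuous. An ordinal-valued function $\rho$ on $M$ is an $\ee$-\emph{rank for} $\pi$ if every $u\in M$ has a neighborhood $V$ such that
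$$\rho\leqslant\rho(u)\text{ on }V\qquad\text{and}\qquad\pi(\{v\in V:\rho(v)=\rho(u)\})\text{ is }\ee\text{-thin}.$$
We call $\rho$ \emph{fine} if the last set can always be taken to have diameter at most $\ee$. By compactness, an $\ee$-rank attains a maximum.

If $\varnothing\neq L\subset B_{X^*}$ and $t_\ee^\alpha(L)=\varnothing$, then $\rho(y)=\max\{\beta:y\in t_\ee^\beta(L)\}$ is an $\ee$-rank for the inclusion of $L$, with values less than $\alpha$. Using $s_\ee$ in place of $t_\ee$ gives a fine $\ee$-rank. If $CB(K)<\infty$, then $k\mapsto\max\{\beta:k\in K^\beta\}$ is a fine $\ee$-rank for $k\mapsto\delta_k\in C(K)^*$, for every $\ee$.

Recall that the Hessenberg sum $\oplus$ is strictly increasing in each variable, and that $\alpha\oplus\beta<\omega^\xi$ whenever $\alpha,\beta<\omega^\xi$. Recall also that $(x^*,y^*)\mapsto x^*\otimes y^*\in(X\tens Y)^*$ is $w^*$-continuous on $B_{X^*}\times B_{Y^*}$, and that $\|x^*\otimes y^*\|=\|x^*\|\|y^*\|$.

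\begin{lemma}\label{product}
Let $\rho_1$ be a fine $\ee$-rank for $\pi_1:M_1\to B_{X^*}$, and let $\rho_2$ be an $\ee$-rank for $\pi_2:M_2\to B_{Y^*}$. Then $\rho_1(u_1)\oplus\rho_2(u_2)$ is a $3\ee$-rank for the map $(u_1,u_2)\mapsto\pi_1(u_1)\otimes\pi_2(u_2)$.
\end{lemma}

\begin{proof}
Let $V_i$ be the neighborhood of $u_i$ given by the definition. On $V_1\times V_2$ the sum is at most its value at $(u_1,u_2)$, with equality only where both ranks are unchanged. The image of the set of such points lies in $\pi_1(u_1)\otimes E+\ee B$ for an $\ee$-thin set $E$. Apply Lemma \ref{thin}$(i)$.
\end{proof}

Finally, we describe the subsets of $L_p(X)^*$ with which we work. A simple function $g:[0,1]\to X^*$ acts on $L_p(X)$ by integration, and the norm of this functional is $\|g\|_{L_q(X^*)}$. Suppose that $(E_\theta)_{\theta\in[0,1]}$ is a family of non-empty subsets of $B_{X^*}$ which is constant on each member of a finite, measurable partition. Let $[E_\theta]$ be the $w^*$-closure of the set of simple functions $g$ with $g(\theta)\in E_\theta$ for all $\theta$. For a constant family we write $[E]$, and we put $[\varnothing]=\varnothing$.

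The set $[E_\theta]$ is $w^*$-compact and convex. Indeed, if $g,h$ are two such functions and $(r_n)$ are the Rademacher functions, then
\begin{equation}\label{rademacher}
\frac{g+h}{2}+r_n\frac{g-h}{2}
\end{equation}
is again such a function, and it converges $w^*$ to $(g+h)/2$. For simple $x\in L_p(X)$, the supremum of $\re\langle\cdot,x\rangle$ over $[E]$ is $\int_0^1\sup_{y\in E}\re\langle y,x(\theta)\rangle\,d\theta$. Hence $[E]=[\cco E]$ by the Hahn-Banach theorem.

\section{The upper estimates}

The main result of this section is the following.

\begin{theorem}\label{upper}
Suppose that $\pi:M\to B_{X^*}$ has an $\ee$-rank with values less than $\omega^\xi$. Then $\sigma_\delta^{\omega^{1+\xi}}([\pi(M)])=\varnothing$ for every $\delta>2\ee$.
\end{theorem}

A single lemma handles both the first step and the successor step of the induction. For this lemma, $M$ is any non-empty set, and $\pi:M\to B_{X^*}$ and $j:M\to\{0,\ldots,n\}$ are any functions. For $x\in X$, put
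$$m(x)=\sup_{u\in M}\bigl(j(u)+\re\langle\pi(u),x\rangle\bigr),\qquad W(x)=\{u\in M:j(u)+\re\langle\pi(u),x\rangle\geqslant m(x)-\tfrac12\}.$$
For a simple function $x:[0,1]\to X$, put $H(x)=[\pi(W(x(\theta)))]$.

\begin{lemma}\label{integration}
Suppose that $\sigma_\ee^\alpha(H(x))=\varnothing$ for every simple $x:[0,1]\to X$. Then for every $\delta>\ee$ there is $N\in\nn$ such that $\sigma_\delta^{\alpha N}([\pi(M)])=\varnothing$.
\end{lemma}

\begin{proof}
Let $r=(\delta-\ee)/2$ and $\eta=r^q/2^{q+1}$. Give $L_p(X)^*\times\rr$ the product of the $w^*$-topology and the usual one. Let $G$ be the closed, convex hull of the pairs
\begin{equation}\label{generators}
(\pi\circ g,b),\qquad g:[0,1]\to M\text{ simple},\quad b\leqslant\int_0^1j\circ g.
\end{equation}
The sections $G_b=\{f:(f,b)\in G\}$ are $w^*$-compact, $G_0=[\pi(M)]$, and $G_b=\varnothing$ for $b>n$. It is enough to prove that
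\begin{equation}\label{step}
\sigma_\delta^\alpha(G_b)\subset G_{b+\eta}\quad\text{for every }b,
\end{equation}
since we may then take any $N>n/\eta$.

Fix $f\in G_b\setminus G_{b+\eta}$ and separate $(f,b+\eta)$ strictly from $G$. Because $(f,b)\in G$, the separating functional has a positive coefficient on $\rr$, which we normalize to be $1$. Thus there is $x\in L_p(X)$ such that
$$\re\langle f,x\rangle+b+\eta>\mu:=\sup_{(f',b')\in G}\bigl(\re\langle f',x\rangle+b'\bigr).$$
The first coordinates of $G$ are bounded, so we may take $x$ to be simple. Then $\mu=\int_0^1m(x(\theta))\,d\theta$. We claim that
\begin{equation}\label{distance}
\dist(f',H(x))^q\leqslant2^{q+1}\bigl(\mu-\re\langle f',x\rangle-b'\bigr)\quad\text{for all }(f',b')\in G.
\end{equation}
The left side is convex and $w^*$-lower semicontinuous, and the right side is affine and continuous. So it suffices to check a pair $(\pi\circ g,b')$ as in \eqref{generators}. The function
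$$\Delta(\theta)=m(x(\theta))-j(g(\theta))-\re\langle\pi(g(\theta)),x(\theta)\rangle$$
is non-negative, and $\int\Delta\leqslant\mu-\re\langle\pi\circ g,x\rangle-b'$. We have $g(\theta)\in W(x(\theta))$ outside the set $\{\Delta>1/2\}$, whose measure is at most $2\int\Delta$. Redefining $g$ on that set produces a member of $H(x)$ within $2(2\int\Delta)^{1/q}$ of $\pi\circ g$. This proves \eqref{distance}.

The set $V=\{f':\re\langle f',x\rangle+b+\eta>\mu\}$ is a $w^*$-open neighborhood of $f$, and \eqref{distance} gives $G_b\cap V\subset H(x)+rB$. By Lemma \ref{perturb},
$$\sigma_\delta^\alpha(G_b)\cap V\subset\sigma^\alpha_{\ee+2r}(H(x)+rB)\subset\sigma_\ee^\alpha(H(x))+rB=\varnothing.$$
Hence $f\notin\sigma_\delta^\alpha(G_b)$, and \eqref{step} follows.
\end{proof}

\begin{lemma}\label{base}
If $E\subset B_{X^*}$ is a finite union of $\ee$-thin sets, then $\sigma_\delta^\omega([E])=\varnothing$ for every $\delta>2\ee$.
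\end{lemma}

\begin{proof}
Write $E=E_1\cup\ldots\cup E_k$ with each $E_i$ non-empty and $\ee$-thin. Let $M$ be the disjoint union of the sets $\co E_i$, and let $\pi$ be the natural map into $X^*$. For $u\in\co E_i$, let $j(u)$ be the largest height of an $\ee$-tree in $\co E_i$ with root $u$. Then $j\leqslant n$ for some $n\in\nn$.

Fix $x\in X$. Suppose that $u,v\in W(x)$ belong to the same $\co E_i$, that $j(u)=j(v)$, and that $\|u-v\|>\ee$. Their midpoint $w$ satisfies $j(w)\geqslant j(u)+1$. Hence $j(w)+\re\langle w,x\rangle\geqslant m(x)+1/2$, which is impossible. Therefore $\pi(W(x))$ is a union of at most $l=k(n+1)$ sets of diameter at most $\ee$.

Now let $x:[0,1]\to X$ be simple. Choose simple $v_1,\ldots,v_l:[0,1]\to B_{X^*}$ so that every point of $\pi(W(x(\theta)))$ is within $\ee$ of some $v_i(\theta)$. Let $U:L_q(\ell_1^l)\to L_p(X)^*$ be the adjoint of the contraction
$$L_p(X)\ni x'\mapsto\bigl(\langle v_i(\cdot),x'(\cdot)\rangle\bigr)_{i=1}^l\in L_p(\ell_\infty^l).$$
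Each simple function in the definition of $H(x)$ is pointwise within $\ee$ of $\sum_i1_{P_i}v_i=U((1_{P_i})_{i=1}^l)$ for some measurable partition $(P_i)$ of $[0,1]$. Consequently,
$$H(x)\subset UB_{L_q(\ell_1^l)}+\ee B.$$
Fix $0<\gamma<\delta-2\ee$. Since $L_p(\ell_\infty^l)$ is superreflexive, there is $N_0\in\nn$, independent of $x$, with $\sigma_\gamma^{N_0}(B_{L_q(\ell_1^l)})=\varnothing$. By Lemma \ref{perturb}$(ii)$, $\sigma_{\gamma+2\ee}^{N_0}(H(x))=\varnothing$. Lemma \ref{integration} now applies, and $[E]\subset[\pi(M)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We use induction on $\xi$, for all $M$, $\pi$, and $\delta$ at once. Let $\rho$ be the rank. If $\xi=0$, then $\rho$ vanishes, so $\pi(M)$ is a finite union of $\ee$-thin sets by compactness, and Lemma \ref{base} applies. If $\xi$ is a limit ordinal, then $\max\rho<\omega^\zeta$ for some $\zeta<\xi$, and the inductive hypothesis applies.

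Let $\xi=\zeta+1$. Write $\rho(u)=\omega^\zeta j(u)+\rho'(u)$ with $j(u)<\omega$ and $\rho'(u)<\omega^\zeta$. The function $j$ is bounded and upper semicontinuous. We claim that $W(x)\cap\{j=i\}$ is closed for every $x\in X$ and every $i$. A point $u$ in its closure satisfies
$$j(u)\geqslant i\qquad\text{and}\qquad i+\re\langle\pi(u),x\rangle\geqslant m(x)-\tfrac12.$$
Since $j(u)+\re\langle\pi(u),x\rangle\leqslant m(x)$ and $j(u)$ is an integer, we get $j(u)=i$ and $u\in W(x)$, as claimed.

Let $x:[0,1]\to X$ be simple, and let $W$ be the union of the finitely many sets $W(x(\theta))$. By the claim, $W$ is compact and $j$ is locally constant on $W$. It follows that $\rho'|_W$ is an $\ee$-rank for $\pi|_W$. Fix $2\ee<\delta'<\delta$. Since $H(x)\subset[\pi(W)]$, the inductive hypothesis gives $\sigma_{\delta'}^{\omega^{1+\zeta}}(H(x))=\varnothing$. By Lemma \ref{integration}, $\sigma_\delta^{\omega^{1+\zeta}N}([\pi(M)])=\varnothing$ for some $N\in\nn$, and $\omega^{1+\zeta}N<\omega^{1+\xi}$.
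\end{proof}

It remains to pass from bounded functions to the whole dual ball.

\begin{lemma}\label{ball}
Let $A:X\to Y$ be an operator with $\|A\|\leqslant1$. Put $C=A^*B_{Y^*}$ and $D=A_p^*B_{L_p(Y)^*}$. Then $[C]\subset D$. If $\sigma_\ee^\alpha([C])=\varnothing$ and $\delta>\ee$, then $\sigma_\delta^{\alpha N}(D)=\varnothing$ for some $N\in\nn$.
\end{lemma}

\begin{proof}
The set $D$ is the $w^*$-closed, convex hull of the products $hg$, where $g$ is simple and $C$-valued and $h\in B_{L_q}$ is simple and non-negative. Indeed, at each simple $x$ both sets have support function $\|A_px\|$. In particular, $[C]\subset D$.

Fix $0<r<1$ with $\ee+6r\leqslant\delta$. By uniform convexity of $L_q$, there is $\kappa\geqslant1$ such that
$$\|h-w^{p-1}\|_q\leqslant r+\kappa\Bigl(1-\int hw\Bigr)$$
for all non-negative $h\in B_{L_q}$ and all non-negative $w$ with $\|w\|_p=1$. Let $\eta=r/\kappa$. We claim that $\sigma_\delta^\alpha(D)\subset(1-\eta)D$.

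Fix $f\in D\setminus(1-\eta)D$. There is a simple $x$ with $\|A_px\|=1$ and $\re\langle f,x\rangle>1-\eta$. Let $w(\theta)=\|Ax(\theta)\|$, and choose a strictly positive, simple $h_0$ with $\|h_0\|_q=1$ and $\|h_0-w^{p-1}\|_q\leqslant r$. The map $\psi(\theta)=\int_0^\theta h_0^q$ is a bi-Lipschitz homeomorphism of $[0,1]$. A change of variables shows that
$$(Sx')(\psi(\theta))=h_0(\theta)^{1-q}x'(\theta)$$
defines an isometry $S$ of $L_p(X)$, and that $S^*g=h_0\cdot(g\circ\psi)$ for simple $g$. Thus $h_0g\in S^*[C]$ for every simple, $C$-valued $g$.

For $hg$ as in the first paragraph, $\re\langle hg,x\rangle\leqslant\int hw$ and $\|hg-h_0g\|\leqslant\|h-h_0\|_q$. Therefore the inequality
$$\dist(f',S^*[C])\leqslant2r+\kappa(1-\re\langle f',x\rangle)$$
holds for $f'=hg$. By convexity and $w^*$-lower semicontinuity, it holds for all $f'\in D$. With $V=\{f':\re\langle f',x\rangle>1-\eta\}$, we obtain $D\cap V\subset S^*[C]+3rB$. Lemma \ref{perturb} gives $f\notin\sigma_\delta^\alpha(D)$, which proves the claim.

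For $0<a\leqslant1$ we have $\sigma_\delta^\alpha(aD)=a\sigma^\alpha_{\delta/a}(D)\subset a(1-\eta)D$. Hence $\sigma_\delta^{\alpha N}(D)\subset(1-\eta)^ND$ for all $N$. For large $N$ this set has diameter at most $\delta$. Since $\alpha\geqslant1$, it follows that $\sigma_\delta^{\alpha(N+1)}(D)=\varnothing$.
\end{proof}

\section{The lower estimates}

\begin{lemma}\label{lower}
Let $C\subset B_{X^*}$ be convex and $w^*$-compact. For every $\ee>0$ and every ordinal $\alpha$,
\begin{enumerate}[(i)]
\item $t_{2\ee}^\alpha(C)\subset d_\ee^{\omega\alpha}(C)$;
\item $[d_\ee^\alpha(C)]\subset\sigma_{\ee/2}^\alpha([C])$. In particular, $Dz(C)\leqslant Sz([C])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $d_\ee^\alpha(C)$ are convex and $w^*$-compact, so by monotonicity and induction it suffices to treat $\alpha=1$.

$(i)$ A half-space containing the midpoint of a segment contains one of its endpoints. By induction on $n$, the root of a $2\ee$-tree of height $n$ in $C$ therefore lies in $d_\ee^n(C)$. Now let $y\in C\setminus d_\ee^\omega(C)$. For some $n$, there is a $w^*$-open half-space $V$ which contains $y$ and misses $d_\ee^n(C)$. The convex set $C\cap V$ contains no $2\ee$-tree of height $n$, so $y\notin t_{2\ee}(C)$.

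$(ii)$ Let $P=\{(y+z)/2:y,z\in C,\ \|y-z\|>\ee\}$. Every $w^*$-open half-space which meets $d_\ee(C)$ also meets $P$, so $d_\ee(C)\subset\cco P$. Hence $[d_\ee(C)]\subset[P]$. A simple, $P$-valued function has the form $f=(g+h)/2$, where $g,h$ are simple, $C$-valued, and $\|g(\theta)-h(\theta)\|>\ee$ for all $\theta$. The functions \eqref{rademacher} lie in $[C]$, converge $w^*$ to $f$, and have distance greater than $\ee/2$ from $f$. So $f\in\sigma_{\ee/2}([C])$. Taking closures gives $[P]\subset\sigma_{\ee/2}([C])$.
\end{proof}

\begin{corollary}\label{rankbound}
Suppose that for every $\ee>0$, the map $\pi:M\to B_{X^*}$ has an $\ee$-rank with values less than $\omega^\xi$. If $C=\cco\pi(M)$, then $Dz(C)\leqslant Sz([C])\leqslant\omega^{1+\xi}$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lower}$(ii)$, Theorem \ref{upper}, \eqref{compare}, and the equality $[C]=[\pi(M)]$.
\end{proof}

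\begin{proof}[Proof of Theorem \ref{local}]
$(i)$ By scaling, assume $L\subset B_{X^*}$, and let $C=\cco L$. If $Dz(C)<\infty$, then $Dz(C)=\omega^{1+\xi}$ for some $\xi$ by Proposition \ref{facts}$(iv)$, and Lemma \ref{lower}$(i)$ gives $Tz(L)\leqslant\omega^\xi$. Conversely, if $Tz(L)\leqslant\omega^\xi$, then Corollary \ref{rankbound} applies to the inclusion of $L$. Thus
$$\omega\Gamma(Tz(L))\leqslant Dz(C)\leqslant Sz([C])\leqslant\omega\Gamma(Tz(L)).$$

$(ii)$ Assume $\|A\|\leqslant1$, and let $C,D$ be as in Lemma \ref{ball}. The last display and Proposition \ref{facts}$(iv)$ give $Dz(A)=Sz([C])=\omega Tz(A)$. Since $[C]\subset D$, we have $Dz(A)\leqslant Sz(A_p)$.

For the reverse inequality, suppose $Sz([C])=\omega^{1+\xi}$. For each $\ee>0$ there is $\alpha<\omega^{1+\xi}$ with $\sigma_\ee^\alpha([C])=\varnothing$. Since $\alpha N<\omega^{1+\xi}$ for all $N\in\nn$, Lemma \ref{ball} and \eqref{compare} yield $Sz(A_p)\leqslant\omega^{1+\xi}$. So $Dz(A)=Sz(A_p)$.

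Finally, a measure isomorphism of $[0,1]^2$ with $[0,1]$ identifies $(A_p)_p$ with $A_p$. Hence $Dz(A_p)=Sz((A_p)_p)=Sz(A_p)$.
\end{proof}

The same chain of estimates works at a fixed $\ee$, with absolute constants. We always have $Dz_\ee(A)\leqslant Sz_{\ee/2}(A_p)$, and $Dz_\ee(A)<\omega^{1+\xi}$ implies $Sz_{9\ee}(A_p)<\omega^{1+\xi}$.

\begin{proof}[Proof of Theorem \ref{main}]
The first equality is Theorem \ref{local}$(ii)$ for the identity of $C(K,X)$.

Suppose that $\max\{\omega\Gamma(K),Dz(X)\}=\omega^{1+\xi}$. Then $CB(K)\leqslant\omega^\xi$, and $Tz(X)\leqslant\omega^\xi$ by Theorem \ref{local}. By Lemma \ref{product}, for every $\ee>0$ the map $(k,x^*)\mapsto\delta_k\otimes x^*$ on $K\times B_{X^*}$ has an $\ee$-rank with values less than $\omega^\xi$. Its range is balanced and norming for $C(K,X)$, so the $w^*$-closed, convex hull of the range is the dual ball. Corollary \ref{rankbound} gives $Dz(C(K,X))\leqslant\omega^{1+\xi}$.

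Conversely, $C(K,X)$ contains copies of $X$ and $C(K)$. Every neighborhood of a point of $K^{\alpha+1}$ contains infinitely many points of $K^\alpha$, and distinct Dirac measures span $\ell_1$ isometrically. By Lemma \ref{thin}$(ii)$ and induction, $\delta_k\in t_1^\alpha(B_{C(K)^*})$ for all $k\in K^\alpha$. Hence $Tz(C(K))\geqslant CB(K)$, and $Dz(C(K))\geqslant\omega\Gamma(K)$ by Theorem \ref{local}$(i)$.
\end{proof}

\section{Injective tensor products}

\begin{proof}[Proof of Theorem \ref{tensor}]
$(i)$ Both $X$ and $Y$ embed in $X\tens Y$, which gives the lower bound. If $\max\{\omega Sz(X),Dz(Y)\}=\omega^{1+\xi}$, then $Sz(X)\leqslant\omega^\xi$ and $Tz(Y)\leqslant\omega^\xi$. Apply Lemma \ref{product} and Corollary \ref{rankbound} to the map $(x^*,y^*)\mapsto x^*\otimes y^*$ on $B_{X^*}\times B_{Y^*}$, whose range is balanced and norming.

$(ii)$ Suppose that $Dz(X\tens Y)>\max\{Dz(X),Dz(Y)\}=\omega^\beta$, and write $Sz(X)=\omega^\alpha$. By $(i)$, $\alpha\leqslant\beta<1+\alpha$. This forces $\alpha$ to be finite and equal to $\beta$. By symmetry $Sz(Y)=\omega^\beta$ as well, so all four indices equal $\omega^\beta$. Also $\beta\geqslant1$ by Proposition \ref{facts}$(iv)$.

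$(iii)$ The first assertion follows from $(i)$. If $n=1$, then $X$ and $Y$ are infinite-dimensional. By Dvoretzky's theorem, $X\tens Y$ contains the spaces $\ell_2^m\tens\ell_2^m$ uniformly, and hence their diagonals $\ell_\infty^m$. So it is not superreflexive, and $Dz(X\tens Y)=\omega^2$. The last assertion is Proposition \ref{examples} below.
\end{proof}

Fix $2\leqslant n<\omega$. Let $T$ be the set of finite sequences $a=((\alpha_1,m_1),\ldots,(\alpha_k,m_k))$, including the empty one, with $\omega^{n-1}>\alpha_1>\ldots>\alpha_k$ and $m_i\in\nn$. Put $|a|=k$, $o(a)=\alpha_k$, and $o(\varnothing)=\omega^{n-1}$. Write $a\preceq c$ if $a$ is an initial segment of $c$, and let $b_c$ be the indicator of $\{a\in T:a\preceq c\}$.

Since $T$ has no infinite chain, $\{b_a:a\in T\}$ is closed in $\{0,1\}^T$. We give $T$ the resulting compact topology. The set $\{c:a\preceq c\}$ is a neighborhood of $a$. If $\beta<o(a)$, then the sequences $a^\smallfrown(\beta,m)$ satisfy $o(a^\smallfrown(\beta,m))=\beta$ and converge to $a$ as $m\to\infty$.

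For $\nu\in\{4/3,2\}$, let $X_\nu$ be the completion of $c_{00}(T)$ under the norm
$$\|x\|=\max\Bigl\{\|x\|_{\ell_\nu(T)},\ \sup_{a\in T}|\langle b_a,x\rangle|\Bigr\}.$$
The unit vectors $e_a$ have norm one. We will use the following case of the inequality of Hardy and Littlewood \cite{HL}. There is a constant $c_{HL}$ such that every finitely supported matrix $(z_{ij})$ satisfies
\begin{equation}\label{HL}
\Bigl(\sum_{i,j}|z_{ij}|^2\Bigr)^{1/2}\leqslant c_{HL}\sup\Bigl\{\Bigl|\sum_{i,j}z_{ij}\varphi_i\chi_j\Bigr|:\varphi,\chi\in B_{\ell_4}\Bigr\}.
\end{equation}

\begin{proposition}\label{examples}
For $\nu\in\{4/3,2\}$, $Sz(X_\nu)=Dz(X_\nu)=\omega^n$. Moreover,
$$Dz(X_{4/3}\tens X_{4/3})=\omega^n\qquad\text{and}\qquad Dz(X_2\tens X_2)=\omega^{n+1}.$$
\end{proposition}

\begin{proof}
Let $\nu'$ be conjugate to $\nu$, and let $J:\ell_{\nu'}(T)\to X_\nu^*$ be the adjoint of the formal identity, so that $\|J\|\leqslant1$. Let $M$ be the disjoint union of $M_0=B_{\ell_{\nu'}(T)}$, with its weak topology, and $M_1=\{\lambda:|\lambda|=1\}\times T$. Define $\pi=J$ on $M_0$ and $\pi(\lambda,a)=\lambda b_a$ on $M_1$. Then $\pi$ is $w^*$-continuous, and its range is balanced and norming.

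\emph{The spaces $X_\nu$.} Write $o(a)=\omega\rho(a)+k(a)$ with $k(a)<\omega$. Put $\rho(\lambda,a)=\rho(a)$, and let $\rho=0$ on $M_0$. Then $\rho\leqslant\omega^{n-2}<\omega^{n-1}$. Since $o$ strictly decreases along chains,
\begin{equation}\label{length}
a\preceq c\ \Longrightarrow\ \rho(c)\leqslant\rho(a),\ \text{ and }\ |c|\leqslant|a|+k(a)\ \text{ if }\rho(c)=\rho(a).
\end{equation}
So near any point of $M$, the level set of $\rho$ through that point is mapped by $\pi$ into the image under $J$ of a bounded set. By Proposition \ref{facts}$(iii)$ and Lemma \ref{thin}$(i)$, $\rho$ is an $\ee$-rank for every $\ee$. Corollary \ref{rankbound} gives $Dz(X_\nu)\leqslant\omega^n$.

On the other hand, distinct $b_a$ have distance at least $1$ in $X_\nu^*$. Induction on $\beta$, using the sequences $a^\smallfrown(\beta,m)$, shows that $b_a\in s_{1/2}^\beta(B_{X_\nu^*})$ whenever $\beta\leqslant o(a)$. Taking $a=\varnothing$ gives $Sz(X_\nu)>\omega^{n-1}$, and so $Sz(X_\nu)=Dz(X_\nu)=\omega^n$.

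\emph{The tensor square of $X_{4/3}$.} The map $(u,v)\mapsto\pi(u)\otimes\pi(v)$ on $M\times M$ has balanced, norming range. We define a $3\ee$-rank with values less than $\omega^{n-1}$ separately on each of the clopen sets $M_i\times M_j$. Since $Sz(\ell_{4/3})=\omega$, the map $\pi|_{M_0}$ has a fine $\ee$-rank with finite values. As $n\geqslant2$, Lemma \ref{product} takes care of the three sets having $M_0$ as a factor.

On $M_1\times M_1$, use $\rho(u)\oplus\rho(v)$. By \eqref{length}, near any point the level set through that point is mapped to a set of matrices which is bounded in $\ell_2(T\times T)$. By \eqref{HL} and duality, the formal identity from $\ell_2(T\times T)$ into $(X_{4/3}\tens X_{4/3})^*$ is bounded. So this set is $\ee$-thin, again by Proposition \ref{facts}$(iii)$ and Lemma \ref{thin}$(i)$. Corollary \ref{rankbound} gives $Dz(X_{4/3}\tens X_{4/3})\leqslant\omega^n$, and Theorem \ref{tensor}$(i)$ gives equality.

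\emph{The tensor square of $X_2$.} Fix $a\in T$ and $\beta<o(a)$, and let $c_m=a^\smallfrown(\beta,m)$. Every $\varphi\in\pi(M)$ satisfies $\sum_m|\langle\varphi,e_{c_m}\rangle|^2\leqslant1$, because each chain contains at most one $c_m$. By the Cauchy-Schwarz inequality, every finite sum $z=\sum_m\lambda_me_{c_m}\otimes e_{c_m}$ with $|\lambda_m|\leqslant1$ has norm at most $1$ in $X_2\tens X_2$. Since $\langle b_{c_m}\otimes b_{c_m},z\rangle=\lambda_m$, every tail of the sequence $(b_{c_m}\otimes b_{c_m})_m$ satisfies the hypothesis of Lemma \ref{thin}$(ii)$. This sequence converges $w^*$ to $b_a\otimes b_a$.

By induction on $\beta$, we get $b_a\otimes b_a\in t_1^\beta(B_{(X_2\tens X_2)^*})$ whenever $\beta\leqslant o(a)$. Thus $Tz(X_2\tens X_2)>\omega^{n-1}$. Theorem \ref{local}$(i)$ gives $Dz(X_2\tens X_2)\geqslant\omega^{n+1}$, and Theorem \ref{tensor}$(i)$ gives equality.
\end{proof}

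\end{document}
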